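\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
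\newcommand{\trop}{\operatorname{trop}}

\begin{document}
\title[Theta functions without maximal boundary]{Theta Functions on Log Calabi-Yau Surfaces without Maximal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of theta functions for the coordinate ring of every smooth affine log Calabi-Yau surface, removing the hypothesis of maximal boundary from a theorem of Lai and Zhou. When the boundary is a smooth elliptic curve, the basis is determined up to scaling by a primitive homology class on that curve. Its structure constants are the Gross-Hacking-Keel series of a negative semi-definite Looijenga pair. We prove that, on the whole domain where these series converge, the theta functions identify the mirror family analytically with the universal deformation of the interior of the pair, with its $(-2)$-curves contracted. The main step is a discriminant inequality for tropical discs, which gives the exact asymptotics of the theta functions.
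\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent All varieties in this paper are complex.

\subsection{Main results}
A \emph{smooth affine log Calabi-Yau surface} is an affine surface $V=X\setminus E$, where $X$ is smooth and projective and $E\in|-K_X|$ has at worst nodes. The curve $E$ is connected, so there are two cases. If $E$ is singular, then $(X,E)$ is a Looijenga pair and $V$ has \emph{maximal boundary}. Otherwise $E$ is a smooth elliptic curve on a del Pezzo surface.

In the first case Lai and Zhou \cite[Theorems 1.1, 1.8, 1.9]{LZ} proved that $V$ is a fiber of its own Gross-Hacking-Keel mirror family \cite{GHK}. Hence $H^0(V,\cO_V)$ has a canonical basis of theta functions. We treat the second case, which includes the complement of a smooth plane cubic.

\begin{defn}
A \emph{torus class} on $V$ is a primitive element of the kernel of $H_2(V,\Z)\to H_2(X,\Z)$.
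\end{defn}

For maximal boundary this kernel has rank one, and the two torus classes correspond to the two orientations in \cite[Theorem 1.1]{LZ}. For smooth $E$, taking tubes over loops identifies the kernel with $H_1(E,\Z)$.

\begin{thm}\label{thm:basis}
Let $V$ be any smooth affine log Calabi-Yau surface and $\gamma$ a torus class. There are a Looijenga pair $(Y,D)$, with interior $U=Y\setminus D$, and a decomposition
\begin{equation}\label{eq:basis}
H^0(V,\cO_V)=\bigoplus_{p\in U^{\trop}(\Z)}\bC\cdot\theta_p
\end{equation}
whose set of summands is canonically attached to $(V,\gamma)$. The structure constants of the $\theta_p$ are those of the mirror algebra of $(Y,D)$, evaluated at a point where they converge absolutely.

If $E$ is smooth, the decomposition is compatible with the order of pole along $E$, and two torus classes give the same summands if and only if they agree up to sign.
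\end{thm}

Some auxiliary choice is unavoidable when $E$ is smooth. For the surface in Example \ref{ex:tetra}, no decomposition into lines compatible with the order of pole is preserved by all automorphisms.

The pairs $(Y,D)$ that we need are \emph{semi-definite}: the intersection matrix of the components of $D$ is negative semi-definite but not definite. Such a pair is a toric blowup of one whose boundary is a cycle of $d\le 9$ curves, each orthogonal to the cycle. Let $F$ be the pullback of this cycle to $Y$. The structure constants of the mirror algebra are infinite series of characters of $T_Y=\Pic(Y)\otimes\mathbb G_m$. Put $q=z^{[F]}$, and let $D^\perp\subset\Pic(Y)$ be the orthogonal complement of the components of $D$.

A \emph{weak del Pezzo pair} $(X,E)$ of degree $d$ is a smooth rational surface with a smooth anticanonical curve such that $E^2=d>0$. Its \emph{period point} is the restriction map $E^\perp\to\Pic^0(E)$.

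\begin{thm}\label{thm:family}
Let $(Y,D)$ be a semi-definite Looijenga pair.
\begin{enumerate}
\item The structure constants of the mirror algebra all converge absolutely at $t\in T_Y$ if and only if $|q(t)|<1$. They then define a finitely generated algebra $\cA_t$.
\item For such $t$, let $(Y_t,D_t)$ be the deformation of $(Y,D)$ with period point $t|_{D^\perp}$. The theta functions are realized as holomorphic functions on $Y_t\setminus D_t$, depending holomorphically on $t$. The resulting map
\[\Theta:Y_t\setminus D_t\longrightarrow(\Spec\cA_t)^{\mathrm{an}}\]
is the minimal resolution of a surface with at worst du Val singularities.
\item As an algebraic variety, the minimal resolution of $\Spec\cA_t$ is $X_t\setminus E_t$, where $(X_t,E_t)$ is a weak del Pezzo pair of degree $d$ and $E_t=\bC^*/q(t)^{\Z}$. We have $E_t^\perp\simeq D^\perp/\Z F$, and the period point is $t|_{D^\perp}$ modulo $q(t)^\Z$.
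\item Every weak del Pezzo pair $(X,E)$ with a primitive class $\gamma\in H_1(E,\Z)$ arises in this way from some $(Y,D)$ and $t$, with $\pm\gamma$ the class of the unit circle.
\end{enumerate}
\end{thm}

Thus the self-mirror property in \cite[Theorem 1.8]{LZ} persists for semi-definite pairs, with no correction to the period map, although $\Theta$ is now transcendental. Together with the positive case, this covers every class of Looijenga pairs for which (2) can hold. Indeed, a negative definite $D$ is analytically contractible, so $Y\setminus D$ then has only constant holomorphic functions.

\subsection{Connections to other works.}
\subsubsection{Canonical bases}
Keel and White \cite{KW} extend the theorem of Lai and Zhou to Cox rings, still assuming maximal boundary. Blum and Liu \cite{BL} construct valuatively independent bases on affine log Calabi-Yau varieties with no maximality assumption, but their construction does not select a basis. For smooth $E$, valuative independence only means compatibility with the order of pole. We do not treat Cox rings here.

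\subsubsection{Mirrors of semi-definite pairs}
Barrott \cite{Bar} proved convergence of the mirror family near the large complex structure limit for $d=4$. The closest work is \cite{MqP}, which gives a region of convergence for these pairs, compactifies the mirror by a smooth elliptic curve, and studies mock modularity. Theorem \ref{thm:family}(1) and the existence of the compactification in (3) overlap with it, and our proofs do not use it. To our knowledge the convergence of the theta functions on $Y_t\setminus D_t$, the identification of the mirror fibers and their periods, and Theorem \ref{thm:basis} for smooth $E$ are new.

\subsubsection{Difference equations}
The surfaces $Y_t\setminus D_t$ are Sakai's surfaces of multiplicative type \cite{Sak}. For $q$-Painlev\'e VI, where $d=4$, Joshi and Roffelsen \cite{JR} obtain a biholomorphism with an affine quartic surface from a Riemann-Hilbert problem. We make no claim of priority for the mere existence of such biholomorphisms. What matters here is that $\Theta$ is given by theta functions. Our proof of canonicity is a nonlinear version of the uniqueness of the Birkhoff-Guenther normal form \cite{RSZ}.

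\subsubsection{Scattering diagrams}
The affine manifold of Section \ref{sec:discs} is of the kind introduced by Carl, Pumperla and Siebert \cite{CPS}. Scattering outside a parabola, and a function that increases along walls, appear in Bousseau's work on $\mathbb P^2$ \cite{Bou}. Our discriminant is modelled on the Bogomolov discriminant of a sheaf in that picture. Lemma \ref{lem:local} is a local form of the mutation invariance in \cite{GHKK}.

\subsection{Outline of the paper.}
Section \ref{sec:periods} fixes a toric model for each deformation type and recalls the Torelli theorems. Section \ref{sec:review} reviews the mirror construction. In Section \ref{sec:discs} we expand walls and broken lines in tropical discs, prove the main inequality, and deduce convergence. In Section \ref{sec:compact} we show that the theta functions are asymptotic to classical theta functions, and that $\Theta$ is a resolution. Section \ref{sec:canon} proves canonicity and the two theorems.

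\section{Periods for Semi-definite Pairs and del Pezzo Pairs}\label{sec:periods}

Up to toric blowups, there is one deformation type of semi-definite pairs for each $d\in\{1,\dots,9\}\setminus\{8\}$, and there are two for $d=8$ \cite[Propositions 9.15, 9.16]{Fr}. We realize them by ten polygons, which are $T$-polygons in the sense of \cite{KNP}.

Let $M=\Z^2$, with its standard skew form $\wedge$. Let $P\subset M_\R$ be one of the polygons below, with vertices $c_1,\dots,c_n$ indexed cyclically. Let $v_i$ be the primitive vector in the direction of $c_{i+1}-c_i$, put $h_i=c_i\wedge v_i$, and write $c_{i+1}-c_i=r_ih_iv_i$.
\[
\begin{array}{c|l|l|l}
d&c_1,\dots,c_n&(r_i)&(g_i)\\ \hline
9&(1,0),(0,1),(-1,-1)&1,1,1&-3/2\\
8&(1,0),(0,1),(-1,0),(0,-1)&1,1,1,1&-1\\
8&(1,0),(1,1),(0,1),(-1,-1)&1,1,1,1&-(3,1,1,3)/2\\
7&(0,-1),(1,0),(1,1),(0,1),(-1,0)&1,1,1,1,1&-(13,9,5,1,7)/10\\
6&(1,0),(1,1),(0,1),(-1,0),(-1,-1),(0,-1)&1,1,1,1,1,1&-1/2\\
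5&(1,-1),(1,0),(0,1),(-1,1),(-1,-1)&1,1,1,2,2&-(1,5,9,13,7)/14\\
4&(1,-1),(1,1),(-1,1),(-1,-1)&2,2,2,2&-1/2\\
3&(2,-1),(-1,2),(-1,-1)&3,3,3&-1/2\\
2&(1,-2),(1,2),(-1,2),(-1,-2)&4,1,4,1&-1/4\\
1&(-3,-1),(6,-1),(-3,2)&9,1,1&-1/6
\end{array}
\]
A single entry in the last column is the common value of the auxiliary numbers $g_i$. Put
\[r=\sum r_i,\qquad H=\sum r_ih_i^2,\qquad \varpi_i=\frac{r_ih_i^2}{H},\qquad \tau_i=\frac{v_i\wedge v_{i+1}}{h_ih_{i+1}}.\]
Substitution shows that in every row $\sum\tau_i=d=12-r$ and
\begin{equation}\label{eq:balanced}
g_{i+1}=g_i+d\varpi_i-\tau_i,\qquad \sum_i\varpi_i\bigl(g_i+\tfrac12d\varpi_i\bigr)=0,\qquad g_i<0<g_i+d\varpi_i .
\end{equation}
The two equations determine the $g_i$. The inequalities are the reason for choosing these particular polygons.

Let $\sigma_i$ be the cone spanned by $v_{i-1}$ and $v_i$. The \emph{height} $h(m)=\max_{c\in P}c\wedge m$ is linear on each $\sigma_i$, and $h(v_i)=h_i$.

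\begin{cons}\label{cons:Yb}
Let $y^m$, $m\in M$, be the characters of a two-dimensional torus. Take a smooth toric compactification whose rays include the $v_i$, with the convention that $y^m$ has order $v\wedge m$ on the divisor $D_v$. For $b=(b_{ij})\in(\bC^*)^r$, where $1\le j\le r_i$, put
\[f_i=\prod_j(1+b_{ij}y^{v_i}).\]
Blow up the zeros of $f_i$ on $D_{v_i}$, repeating on the strict transform at a multiple zero. This gives a Looijenga pair $(Y_b,D)$ with exceptional classes $E_{ij}$. Let $U_b=Y_b\setminus D$.
\end{cons}

The surface $U_b$ is covered by the minimal resolutions of the surfaces
\begin{equation}\label{eq:chart}
\{ZZ'=f_i\}\subset\bC^2\times\bC^*,
\end{equation}
where $y^{v_i}$ is the coordinate on $\bC^*$ and $Z=y^m$ with $v_i\wedge m=1$. The divisor $F=\sum h(v)D_v$ is orthogonal to every component of $D$, because the $i$-th edge of $P$ has lattice length $r_ih_i$. So the pair is semi-definite, and its invariant $d$ is $12-e(U_b)=12-r$. The two rows with $d=8$ are distinguished by $\pi_1(U_b)=M/\langle v_i\rangle$. Hence all ten types occur.

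For $\nu\in\Z^r$ put $m(\nu)=\sum\nu_{ij}v_i$. Intersection with the $E_{ij}$ identifies $D^\perp$ with the kernel of $\nu\mapsto m(\nu)$. The class $F$ corresponds to the primitive vector $\delta$ with $\delta_{ij}=h_i$.

We recall the following from \cite{GHKm} and \cite[Section 2]{LZ}. For a suitable orientation of $D$, which we fix, the period point of $(Y_b,D)$ is $\nu\mapsto b^\nu$. It determines the pair within its deformation type. Let $\gamma_b$ be the class of the compact torus, and normalize the volume form by $\int_{\gamma_b}\omega=(2\pi i)^2$. Then $H_2(U_b,\Z)/\Z\gamma_b=D^\perp$, and the period point is $\Sigma\mapsto\exp(\frac1{2\pi i}\int_\Sigma\omega)$. We write $q=b^\delta$.

For a weak del Pezzo pair with $E=\bC^*/q^\Z$, the same integral computes the period point modulo $q^\Z$, by the residue formula and Abel's theorem. Here $\omega$ is normalized on the tube over the unit circle. We use the following form of the classical Torelli theorem; see \cite{Mer}.

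\begin{lem}\label{lem:torelli}
Let $(X,E)$ and $(X',E')$ be weak del Pezzo pairs. Suppose that an isometry $E^\perp\simeq E'^\perp$ and an isomorphism $\chi:\Pic^0(E)\simeq\Pic^0(E')$ identify the period points. Then some isomorphism of pairs induces $\pm\chi$.
\end{lem}
\begin{proof}
The lattice $E^\perp$ determines the deformation type. For $d\le7$ its discriminant group is $\Z/d$, whose only isometries are $\pm1$. For $d\ge8$ it has rank at most one. So, after changing the sign of both isomorphisms if necessary, the isometry extends to the Picard groups and preserves $K$. Reflections in $(-2)$-curves do not change the period point, so we may assume that it also preserves nef cones.

Choose an isomorphism $E\simeq E'$ inducing $\chi$. Since $\Pic(X)/E^\perp\simeq\Z$, we can adjust it by a translation so that the maps $\Pic(X)\to\Pic(E)$ and $\Pic(X')\to\Pic(E')$ agree. Both surfaces are then obtained from the same plane model of $E$ by blowing up the same sequence of points. The exceptions are $\mathbb F_0$ and $\mathbb F_2$, where the classes of the rulings determine the same quadric through a quartic model of $E$.
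\end{proof}

\section{Review of the Mirror Construction}\label{sec:review}

\subsection{Scattering diagrams and theta functions}
Let $\Gamma=M\oplus\Z^r$. For $\xi=(m,\nu)$ write $z^\xi=y^mb^\nu$ and $\bar\xi=m$. Define $\xi_{ij}$ by $z^{\xi_{ij}}=b_{ij}y^{v_i}$. The ring $\bC[M][[b]]$ has the Poisson bracket $\{z^\xi,z^{\xi'}\}=(\bar\xi\wedge\bar\xi')z^{\xi+\xi'}$.

Crossing a wall with function $f$ acts by $z^\xi\mapsto z^\xi f^{\langle \mathbf n,\bar\xi\rangle}$, where the primitive conormal $\mathbf n$ is positive on the side that one leaves. This automorphism is the exponential of the bracket with a Hamiltonian, whose monomials we call the \emph{terms} of the wall. The terms of $f_i$ are $\pm z^{a\xi_{ij}}/a^2$ for $a\ge1$. We regard a term $z^\xi$ as travelling with velocity $-\bar\xi$. This distinguishes incoming from outgoing terms at a \emph{joint}, that is, a point where non-parallel walls meet.

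A \emph{broken line} for $p\in M\setminus\{0\}$ comes from infinity carrying $y^p$. While it carries a multiple of $z^\xi$, it moves with velocity $-\bar\xi$. At each wall its monomial is replaced by one monomial of its image under the crossing. Let $\theta_p^u$ be the sum of the final monomials of the broken lines ending at a general point $u$, and put $\theta_0^u=1$. We use three standard facts.

\begin{enumerate}
\item[(S1)] Lines parallel to the $v_i$, with functions $f_i$, can be completed to a consistent diagram by adding outgoing rays, uniquely up to equivalence \cite{KS}, \cite[Theorem 1.4]{GPS}. The wall functions, and hence the broken lines, have non-negative coefficients \cite[Theorem 1.13, Appendix C]{GHKK}.
\item[(S2)] The outgoing terms at a joint are sums of iterated brackets of incoming terms. These are indexed by ordered binary trees whose leaves are labelled by incoming terms, and each tree has a coefficient of absolute value at most one. This is the expansion obtained by splitting the incoming walls with square-zero parameters and perturbing them \cite[Sections 1.4 and 2]{GPS}.
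\item[(S3)] The $\theta_p^u$ for different $u$ are related by wall crossing \cite[Section 4]{CPS}, \cite[Theorem 3.5]{GHKK}. We have $\theta_p^u\theta_{p'}^u=\sum\alpha(p,p',p'')\theta^u_{p''}$, where, order by order, $\alpha(p,p',p'')$ is the coefficient of $y^{p''}$ in $\theta_p^u\theta_{p'}^u$ for $u$ far out in a direction near $p''$ \cite[Proposition 6.4]{GHKK}. The same proof applies to $\{\theta_p^u,\theta_{p'}^u\}$, since wall crossings are Poisson.
\end{enumerate}

Let $\fD_0$ be the completion of the lines $(\R v_i,f_i)$. Let $\bar\varphi$ be a piecewise linear function on the fan of Construction \ref{cons:Yb} whose bending parameters are the pullbacks of the toric boundary classes.

\begin{thm}[{\cite[Section 3, in particular Theorem 3.25]{GHK}}]\label{thm:ghk}
Identify $U^{\trop}(\Z)$ with $M$ by the toric model. After substituting $b_{ij}=z^{\bar\varphi(v_i)-[E_{ij}]}$ and multiplying $\theta_p$ by $z^{\bar\varphi(p)}$, the structure constants of $\fD_0$ become those of the mirror algebra of $(Y,D)$.
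\end{thm}

Under this substitution $b^\nu$, for $\nu\in D^\perp$, is the character of $T_Y$ given by $\nu$. So $t\in T_Y$ determines $b=b(t)$, and $(Y_b,D)$ has period point $t|_{D^\perp}$. Two values of $b$ with the same period point differ by a rescaling of $y$, which only rescales the theta functions. The mirror algebra is deformation invariant and is compatible with toric blowups \cite[Lemma 3.9, Proposition 3.10]{GHK}. It therefore suffices to study the ten families $Y_b$.

\subsection{The perturbed diagram}
Put $\lambda(\nu)=H^{-1}\sum h_i\nu_{ij}$, so that $\lambda(\delta)=1$. For $u\in M_\R$ define a linear functional on $\Gamma_\R$ by
\[\Lambda_u(m,\nu)=u\wedge m-\lambda(\nu).\]
The lines $\ell_i=\{u:\Lambda_u(\xi_{ij})=0\}$ support the edges of $\Pi=H^{-1}P$. Let $\fD$ be the completion of the lines $(\ell_i,f_i)$.

By induction, every term $z^\xi$ of $\fD$ lies on the line $\Lambda_u(\xi)=0$, and $\xi$ is a non-negative combination of the $\xi_{ij}$. So no wall meets the interior of $\Pi$, and no added wall meets the interior of an edge of $\Pi$. It also follows that $\Lambda_u(\xi)$ is constant along a broken line, where $u$ is the moving point and $\xi$ the current exponent.

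To any finite order, $\fD$ consists outside a large disc of parallel translates of the walls of $\fD_0$ \cite[Section 1.4]{GPS}. Broken lines ending far away in a general direction avoid this disc, by the constancy of $\Lambda_u(\xi)$. Hence $\fD$ and $\fD_0$ have the same structure constants, for both the product and the bracket.

\begin{defn}
We write $\theta_p\in\bC[M][[b]]$ for the series $\theta_p^u$ of $\fD$ with $u$ in the interior of $\Pi$.
\end{defn}

\subsection{Monodromy and classical theta functions}
Put
\[T_i\xi=\xi+(\bar\xi\wedge v_i)\sum_j\xi_{ij},\qquad f_i'=\prod_j(1+z^{-\xi_{ij}}).\]
Crossing $\ell_i$ towards the side containing $\Pi$ is the automorphism
\begin{equation}\label{eq:K}
K_i(z^\xi)=z^\xi f_i^{\,\bar\xi\wedge v_i}=z^{T_i\xi}(f_i')^{\bar\xi\wedge v_i}.
\end{equation}
Define $G_i$ for $i\in\Z$ by $G_1=1$ and $G_{i+1}=T_iG_i$, and put $T=G_{n+1}$. We \emph{develop} an exponent or vector attached to the $i$-th cone by applying $G_i^{-1}$.

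Let $w=-c_1$, and choose $v\in M$ with $v\wedge w=1$. Since $T_i$ takes $c_i$ to $c_{i+1}$, the height develops to the linear function $m\mapsto m\wedge w$. The vector $v_i$ develops to $h_i(v+\mu_iw)$, where $\mu_{i+1}-\mu_i=\tau_i$. We call $s$ the \emph{slope} of $v+sw$. For $x=y^w$ and $\zeta=y^v$ we obtain
\begin{equation}\label{eq:T}
T(x)=q^{-1}x,\qquad T(\zeta)=\beta x^{-d}\zeta,
\end{equation}
where $\beta$ is a Laurent monomial in $b$.

Put $\bv=(v,0)$ and $\bq=(0,\delta)$. There is a unique lift $\bw\in\Gamma_\R$ of $w$ such that the real powers of the unipotent map $T$ satisfy
\[T^a\bv=\bv-da\,\bw+\tfrac12da^2\,\bq,\qquad T^a\bw=\bw-a\bq .\]
They fix $0\oplus\R^r$. If $\Lambda$ is a linear functional with $\Lambda(\bq)=-\epsilon<0$, then
\begin{equation}\label{eq:max}
\max_{a\in\R}\Lambda(T^a\bv)=\Lambda(\bv)+\frac d{2\epsilon}\Lambda(\bw)^2 .
\end{equation}
In particular the right side is unchanged if $(\bv,\bw)$ is replaced by $(T^a\bv,T^a\bw)$.

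Now fix $b$ with $|q|<1$, and put $\epsilon=-\log|q|$. Let $\psi$ be the $T$-invariant function \eqref{eq:max} on $(\bC^*)^2$ given by $\Lambda(\xi)=\log|z^\xi|$. By \eqref{eq:T}, the invariant holomorphic functions $\phi(x)\zeta^l$ are the sections of $\cN^l$, for a line bundle $\cN$ of degree $d$ on $E_q=\bC^*/q^\Z$. For nonzero $p\in\sigma_i$ put
\[\xi_p=G_i^{-1}(p,0),\qquad \vartheta_p=\sum_{j\in\Z}z^{T^j\xi_p}.\]
The $\vartheta_p$ with $h(p)=l\geq1$ are the $dl$ classical theta functions, and they form a basis of $H^0(E_q,\cN^l)$. For $l\ge3$ the bundle $\cN^l$ is very ample, and $\max_{h(p)=l}|\vartheta_p|$ is comparable to $e^{l\psi}$.

\section{Tropical Discs and Convergence}\label{sec:discs}

Fix $p\neq0$ and put $l=h(p)$. The positive constants $C$ and $c$ may change from line to line. They may depend on $P$ and $p$ and, once $b$ is specialized, locally uniformly on $b$.

\subsection{The exterior of the polygon}
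The closure $\Omega$ of $M_\R\setminus\Pi$ is the union of the sectors $S_i=c_i/H+\sigma_i$. The sectors $S_i$ and $S_{i+1}$ meet along the \emph{cut} $c_{i+1}/H+\R_{\ge0}v_i\subset\ell_i$. We reglue them along the cut using $T_i$.

On $\ell_i$ we have $\Lambda_u\circ T_i=\Lambda_u$. So on the universal cover $\tilde\Omega=\bigcup_{i\in\Z}S_i$, the functionals $\Lambda_u\circ G_i$ on developed exponents fit together. We still denote them by $\Lambda_u$, and put
\[\kappa=\Lambda_u(\bw),\qquad \Psi=\Lambda_u(\bv)+\tfrac d2\kappa^2,\qquad s(u)=d\cdot\kappa(u).\]
By \eqref{eq:max}, $\Psi$ is invariant under deck transformations. Along a straight path with developed velocity $m$, its derivatives are
\begin{equation}\label{eq:der}
\Psi'(m)=m\wedge(v+s(u)w),\qquad \Psi''=d\,(m\wedge w)^2\ge0 .
\end{equation}

\begin{lem}\label{lem:plane}
The coordinates $(\kappa,\Lambda_u(\bv))$ identify $\tilde\Omega$ with the region above the graph of a concave piecewise linear function on $\R$. Along the $i$-th edge, $s$ runs through the interval $I_i=[\mu_i+g_i,\mu_{i+1}+g_{i+1}]$, which contains $\mu_i$ in its interior.
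\end{lem}
\begin{proof}
The $i$-th edge maps to a segment of width $\varpi_i$ and gradient $-\mu_i$. These segments form the graph of a concave function. The sector $S_i$ maps onto the wedge between the forward prolongations of edges $i-1$ and $i$, and these wedges tile the region above the graph.

On the $i$-th edge, the derivative of $\Psi$ with respect to $\kappa$ is $s-\mu_i$. It rises by $d\varpi_i$ along the edge and drops by $\tau_i$ at its end. It has mean zero, since $\Psi$ is periodic. So its initial values are the $g_i$, and the claim follows from \eqref{eq:balanced}.
\end{proof}

By \eqref{eq:K}, after regluing the cut carries $f_i'$ in place of $f_i$. The terms of $f_i'$ travel away from $\Pi$.

\begin{lem}\label{lem:local}
At a joint $u$ on the $i$-th cut, including its endpoint, (S2) holds for the local diagram obtained by regluing along $\ell_i$ with $T_i$ and replacing $f_i$ by $f_i'$.
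\end{lem}
\begin{proof}
Take finitely many incoming terms other than those of $f_i$. Attach a formal parameter to each, and work modulo a power of the ideal of these parameters. We first show that there are only finitely many outgoing terms besides those of $f_i$.

Give $z^\xi$ the weight $\bar\xi\wedge v_i$. Every term at $u$ has $u\wedge\bar\xi>0$. So the line through $0$ and $u$ separates the incoming from the outgoing rays, and consistency reads
\begin{equation}\label{eq:cons}
\phi_-K_i\phi_0\phi_+=\phi'_+K_i\phi'_0\phi'_- .
\end{equation}
Here the $\phi$ are products of incoming crossings, the $\phi'$ are products of outgoing crossings, and the subscript is the sign of the weights involved.

Let $\mathfrak a$ be the Lie algebra of Laurent polynomials in the parameter ideal whose image under $K_i$ is again a Laurent polynomial. It is graded by weight. It contains the polynomials of weight $\ge0$, and the images under $K_i^{-1}$ of those of weight $\le0$. So $K_i^{-1}$ times the left side of \eqref{eq:cons} lies in $\exp\mathfrak a$. Factorization according to the sign of the weight is unique, so $K_i^{-1}\phi_+'K_i$, $\phi_0'$ and $\phi_-'$ lie in $\exp\mathfrak a$. Hence each $\phi'$ has a polynomial Hamiltonian, and so do its factors on individual rays.

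It follows that \eqref{eq:cons} holds over the Laurent polynomials with $f_i$ inverted, and we may expand it in the $b_{ij}^{-1}$. By \eqref{eq:K} it then says that the reglued diagram is consistent. Its outgoing terms are determined by its incoming terms, by induction on the order in the parameters. They are therefore the ones given by (S2).
\end{proof}

\subsection{Expansion in discs}
\begin{defn}
A \emph{disc} is a finite ordered rooted binary tree mapped to $\tilde\Omega$. Each edge is straight, possibly of length zero, and is traversed towards the root with a nonzero integral velocity. The root edge is unbounded. At each vertex the incoming velocities $m,m'$ are not parallel, and the outgoing velocity is $m+m'$. There are two kinds of leaves.

An \emph{ordinary leaf} starts at the vertex between edges $i$ and $i+1$ of the boundary, for some $i$. It is labelled by the development of an exponent $-a\xi_{ij}$ or $a\xi_{i+1,j}$ with $a\ge1$, and has the corresponding velocity $av_i$ or $-av_{i+1}$. There may also be one \emph{special leaf}. It starts at an interior point $u_0$ of a boundary edge and points out of $\Pi$.

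The \emph{size} $L$ is the sum of the integers $a$. The \emph{multiplicity} is the product of $|m\wedge m'|$ over the vertices.
\end{defn}

A disc is determined by its tree and its leaves, since each vertex is the intersection of two lines. We expand two kinds of coefficients in discs.
\begin{enumerate}
\item[(a)] Call $\xi=(m,\nu)$ \emph{$i$-polar} if $m\wedge v_i>0$. For such $\xi$, let $n_\xi$ be the coefficient of $z^\xi$ in $K_i^{-1}\theta_p$. For any general $u_0$ on the $i$-th edge, $n_\xi$ counts broken lines arriving at $u_0$ from outside $\Pi$. Here $m=p+m(\nu)$.
\item[(b)] For $\xi=(0,\nu)$, let $n_\xi$ be the coefficient of the term $y^{-p}b^\nu$ on the outgoing ray $\R_{\ge0}p$ of $\fD_0$. It is also the coefficient of this term far out in $\fD$. In this case $u_0$ denotes any point of the first edge.
\end{enumerate}
In formulas on $\tilde\Omega$, the exponent $\xi$ is understood to be developed, with $1\le i\le n$.

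\begin{lem}\label{lem:discs}
A nonzero coefficient $n_\xi$ is a sum over discs, each contributing at most its multiplicity in absolute value. In case (a) the discs have a special leaf at $u_0$ with velocity $\bar\xi$. In case (b) they have none. Moreover:
\begin{enumerate}
\item For each disc there is $j\in\Z$ such that $\xi-T^j\xi_p$ is the sum of the labels of the ordinary leaves. The root edge has velocity $\overline{T^j\xi_p}$, and $\Lambda_u(T^j\xi_p)=\Lambda_{u_0}(\xi)$ along it.
\item Each disc meets at most $C(L+1)(|\nu|+1)$ sectors.
\item The discs of size zero contribute exactly the $i$-polar terms of $\vartheta_p$.
\end{enumerate}
\end{lem}
\begin{proof}
Follow a wall term backwards to the previous joint, and expand it there by (S2) or Lemma \ref{lem:local}. Only incoming terms whose monomial in $b$ divides that of the given term are relevant, and we discard the others first. The terms of $f_i'$, and the terms of $f_{i+1}$ arriving along the boundary, are ordinary leaves. Repeat with all other incoming terms. The process stops, because each step either lowers the order in $b$ or moves back along a line that has finitely many joints of that order. The positions of the vertices determine the steps, so no labelled tree occurs twice. This deals with (b).

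For (a), traverse a broken line backwards from $u_0$, so that its velocity is the $M$-part of its exponent. After regluing, each bend is a term of the exponential of a bracket with wall terms. Insert the expansions of these terms. Velocities then add at each vertex.

We must check that the reversed line never returns to $\Pi$. Let $Q$ be the closed convex region below the graph in Lemma \ref{lem:plane}. Consider the condition that the velocity at $u$ lies in $\R_{>0}(u-Q)$. It holds along all leaves, and it is preserved by straight motion and by addition. A path that satisfies it at a point outside $Q$ cannot enter $Q$ along its current segment, by convexity. So we obtain discs in $\tilde\Omega$.

Exponents add at vertices and $\Lambda_u$ is conserved, which gives (1). If an edge crosses a cut away from a vertex, the order in $b$ of the corresponding term or broken line of $\fD$ strictly increases in its direction of travel, by \eqref{eq:K}. These orders lie between $0$ and $|\nu|$, and there are at most $2L+1$ edges. This gives (2). Finally, a disc of size zero is a straight ray from $u_0$. There is one for each $i$-polar exponent $T^j\xi_p$, and it has coefficient one.
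\end{proof}

\subsection{The discriminant inequality}
Put $(\bv',\bw')=(T^a\bv,T^a\bw)$ with $a=-\kappa(u_0)$. Then $\Lambda_{u_0}(\bw')=0$, and $\bv'$ lifts $v+s(u_0)w$. Write
\begin{equation}\label{eq:dec}
\xi=\rho\,\bv'-e\,\bw'+\xi_0,\qquad \xi_0\in0\oplus\R^r .
\end{equation}
Thus $\rho=\bar\xi\wedge w$, and $e=\Psi'(\bar\xi)$ at $u_0$.

\begin{prop}\label{prop:ineq}
For every disc contributing to $n_\xi$, there is a number $N=-\Lambda_{u_0}(\xi)+O(1)$ such that $N\geq0$ and
\begin{equation}\label{eq:ineq}
e+c_0L\le\sqrt{2dlN},\qquad |\rho-l|\le C_0L,\qquad \xi_0=N\bq+O(L+1).
\end{equation}
The constants $c_0,C_0>0$ depend only on $P$. All constants are uniform in $u_0$.
\end{prop}
\begin{proof}
Fix $R$ larger than the maximum of $\Psi$ on the boundary, and general enough that no vertex lies on the level $\Psi=R$. At a point with $\Psi\ge R$ put
\[\Delta(m)=\Psi'(m)^2-2d\,(\Psi-R)(m\wedge w)^2 .\]
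By \eqref{eq:der}, $\Delta$ is constant along straight paths. The velocities with $\Psi'\ge0$ and $\Delta\ge0$ form a convex cone. On it $\sqrt\Delta$ is superadditive, by the reverse triangle inequality for a Lorentzian form.

All leaves start below the level $R$. An edge that reaches this level from below has its velocity in the cone. By induction towards the root, every later edge has its velocity in the cone and stays above the level. The root edge ends above the level, since its velocity has height $l>0$. Let $m_1,m_2,\dots$ be the velocities of the edges that cross the level. Then
\[\sum_k\Psi'(m_k)=\sum_k\sqrt{\Delta(m_k)}\le\sqrt{\Delta_{\mathrm{root}}}.\]

Below the level, $\Psi'$ is additive at vertices and non-decreasing along edges. The special leaf starts with $\Psi'=e$, and in case (b) we have $e=0$. An ordinary leaf starts with $\Psi'=ah_i(g_i+d\varpi_i)$ or $\Psi'=-ah_{i+1}g_{i+1}$. By \eqref{eq:balanced} this is at least $c_0a$ for some $c_0>0$. Hence
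\[e+c_0L\le\sqrt{\Delta_{\mathrm{root}}}.\]

Put $N=\Delta_{\mathrm{root}}/(2dl)$. We can write $T^j\xi_p=l\,T^{a}\bv+\xi_1$, where $a\in\R$, and $\xi_1\in0\oplus\R^r$ depends only on $p$. Computing $\Psi$ in the basis $(T^a\bv,T^a\bw)$ gives $\Delta_{\mathrm{root}}=2dl^2(R-\Lambda_u(T^a\bv))$. By Lemma \ref{lem:discs}(1), $N=-\Lambda_{u_0}(\xi)+O(1)$.

The map $T$ acts trivially on $\Gamma_\R/\langle\bw,\bq\rangle$. In this quotient the label of an ordinary leaf is therefore $a$ times one of finitely many vectors. Lemma \ref{lem:discs}(1) gives $|\rho-l|\le C_0L$ and $\xi_0=N_1\bq+O(L+1)$ for some $N_1\in\R$. Applying $\Lambda_{u_0}$ to \eqref{eq:dec} shows that $N_1=N+O(L+1)$.
\end{proof}

\begin{cor}\label{cor:bounds}
Suppose $n_\xi\ne0$, with $\xi=(m,\nu)$, and put $\langle\nu\rangle=2+|\nu|$. For every general $u_0$ and every contributing disc,
\[L+|m|\le C\langle\nu\rangle^{1/2},\qquad \nu=N\delta+O(\langle\nu\rangle^{1/2}).\]
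In case (a) we also have $m\wedge v_i\le h_i\sqrt{2dl\lambda(\nu)}+C$. The discs of size $L\ge1$ have total multiplicity at most $\langle\nu\rangle^{CL}$. In particular $|n_\xi|\le\exp(C\langle\nu\rangle^{1/2}\log\langle\nu\rangle)$.
\end{cor}
\begin{proof}
We have $N\le C\langle\nu\rangle$. In case (b) the two displayed estimates follow at once from \eqref{eq:ineq}. In case (a),
\[e=(m\wedge v_i)/h_i+(s(u_0)-\mu_i)\rho .\]
By Lemma \ref{lem:plane} we may first take $u_0$ with $C_0|s(u_0)-\mu_i|\le c_0/2$. Then \eqref{eq:ineq} gives
\[(m\wedge v_i)/h_i+c_0L/2\le\sqrt{2dlN}+C .\]
So $L$, $\rho$ and $e$ are $O(\langle\nu\rangle^{1/2})$. The estimates for $m$ and $\nu$ follow from \eqref{eq:dec}. They imply $\sqrt N=\sqrt{\lambda(\nu)}+O(1)$, which gives the bound for $m\wedge v_i$. For any other $u_0$ we now know that $|e|\le C|m|\le C\langle\nu\rangle^{1/2}$, and \eqref{eq:ineq} again bounds $L$.

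There are at most $C^L$ trees underlying discs of size $L$. By Lemma \ref{lem:discs}(2), each leaf can be chosen in at most $\langle\nu\rangle^C$ ways; in case (b) we fix a lift of the root. The powers of $T$ grow polynomially, so all velocities are bounded by $\langle\nu\rangle^C$. There are at most $L$ vertices, and the bound on multiplicities follows.
\end{proof}

\subsection{Convergence of theta functions}
\begin{prop}\label{prop:conv}
On the domain $|q|<1$ the following hold.
\begin{enumerate}
\item The coefficient of $y^{-p}$ in the Hamiltonian of the ray $\R_{\ge0}p$ of $\fD_0$ converges absolutely.
\item The series $\theta_p=\sum a_{m,\nu}y^mb^\nu$ converges absolutely for all $y\in(\bC^*)^2$, locally uniformly in $(y,b)$. It extends holomorphically to $U_b$.
\item For all $\eta>0$ and $C_1>0$ there is $C$ such that, for all $u\in M_\R$,
\[\sum a_{m,\nu}|b^\nu|\exp(m\wedge u+C_1|m|)\le C\exp\Bigl(\bigl(\tfrac{dl}{2\epsilon}+\eta\bigr)h(u)^2\Bigr).\]
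\end{enumerate}
\end{prop}
\begin{proof}
By Corollary \ref{cor:bounds}, $\log|b^\nu|=-\epsilon\lambda(\nu)+O(\langle\nu\rangle^{1/2})$ whenever $n_\xi\neq0$, and $n_\xi$ grows subexponentially. This proves (1).

The $i$-polar part of $\theta_p$ is
\begin{equation}\label{eq:polar}
\sum_{\xi\ i\text{-polar}}n_\xi K_i(z^\xi).
\end{equation}
Every term of $\theta_p$ has $m\ne0$, so it is $i$-polar for some $i$. In \eqref{eq:polar} the power of $f_i$ is $O(\langle\nu\rangle^{1/2})$. Expanding it shows that the nonzero terms of $\theta_p$ satisfy
\[a_{m,\nu}\le e^{o(|\nu|)},\qquad |m|\le C\langle\nu\rangle^{1/2},\qquad \nu=\lambda(\nu)\delta+O(\langle\nu\rangle^{1/2}).\]
They also satisfy $m\wedge v_i\le h_i\sqrt{2dl\lambda(\nu)}+C$ for every $i$. Since $h$ is linear on each $\sigma_i$, we get $m\wedge u\le h(u)(\sqrt{2dl\lambda(\nu)}+C)$. So the logarithm of a summand in (3) is at most
\[h(u)\bigl(\sqrt{2dl\lambda(\nu)}+C\bigr)-\epsilon\lambda(\nu)+o(|\nu|).\]
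Completing the square proves (3), and with it convergence on the torus.

In the chart \eqref{eq:chart}, the series \eqref{eq:polar} is a Laurent series in $y^{v_i}$ and $Z'$. It converges on $(\bC^*)^2$ and contains only positive powers of $Z'$. The rest of $\theta_p$ is a convergent Laurent series in $y^{v_i}$ and $Z$ with only non-negative powers of $Z$. Both extend over the chart.
\end{proof}

\section{Compactification by an Elliptic Curve}\label{sec:compact}

Throughout this section $b$ is fixed and $|q|<1$.

\subsection{Expansions at infinity}
Reglue $\fD_0$ along the rays $\R_{\ge0}v_i$ using \eqref{eq:K}, and develop it. We get a $T$-periodic diagram $\fD^{\mathrm{can}}$ on the half-plane $\{m\wedge w>0\}$. It is the pullback of the canonical scattering diagram of \cite{GHK}. The terms on the ray of slope $s$ are multiples of the monomials $\zeta^{-a}x^{-as}$ with $a\ge1$ and $as\in\Z$. Their coefficients converge by Proposition \ref{prop:conv}(1).

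For irrational $s$, let $\theta_p^s$ be the sum over broken lines ending at slope $s$. Let $\phi_s$ be the product of the crossings from slope $s$ to slope $s+d$, and put $\Xi_s=T\circ\phi_s$. This is an automorphism of
\[\cR=\cO^{\mathrm{hol}}(\bC^*_x)((\zeta^{-1})).\]

\begin{prop}\label{prop:infinity}
The series $\theta_p^s$ converges in $\cR$, is fixed by $\Xi_s$, and equals $\vartheta_p$ plus terms of lower degree in $\zeta$. The structure constants of the product and the bracket converge absolutely, and vanish unless $h(p'')\le h(p)+h(p')$.
\end{prop}
\begin{proof}
Every wall term lowers the degree in $\zeta$, and the straight lines give $\vartheta_p$. Fix the final degree in $\zeta$. Then a broken line uses boundedly many wall terms, taken from a set that is finite modulo $T$.

Work in the fundamental domain of slopes $(s,s+d)$. A broken line winds monotonically. Each time it leaves the domain, its monomial $\zeta^\rho x^j$ is transformed by $T^{\pm1}$. The direction of travel forces $\pm j\le C$. By \eqref{eq:T}, the absolute value of the coefficient is then multiplied by at most $C|q|^{|j|}$. If $\rho=0$, then $j\ne0$ and the factor is exactly $|q|^{|j|}$. If $\rho\ne0$, then $j$ runs through a nonconstant arithmetic progression between bends. So all but boundedly many turns contribute a factor at most $|q|^{(|j|+1)/2}$.

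The exponent $j$ changes by a bounded amount at each turn or bend. A broken line with $a$ turns and final exponent $j$ therefore has coefficient at most $C(1+a)^Ce^{-c(a+j^2)}$. There are at most $C(1+a)^C$ broken lines with $a$ turns. This proves convergence. Invariance under $\Xi_s$ follows from (S3) and periodicity.

Only a discrete set of slopes is relevant in a given degree. So by (S3) each structure constant is a Laurent coefficient of $\theta_p^s\theta_{p'}^s$ or $\{\theta_p^s,\theta_{p'}^s\}$, for a suitable fixed $s$. The remaining claims follow.
\end{proof}

We obtain a Poisson algebra $\cA_b=\bigoplus_p\bC\theta_p$, filtered by height. The formal identities in (S3) are now identities between absolutely convergent series. They give Poisson homomorphisms
\[\cA_b\to\cO^{\mathrm{hol}}(U_b),\qquad \iota_s:\cA_b\to\cR .\]
The first defines the map $\Theta:U_b\to(\Spec\cA_b)^{\mathrm{an}}$. The second shows that
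\[\operatorname{gr}\cA_b=\bigoplus_{l\ge0}H^0(E_q,\cN^l).\]
This is a finitely generated normal domain, so the same holds for $\cA_b$.

Let $\bar X_b$ be the $\Proj$ of the Rees algebra of $\cA_b$. It is the union of $\Spec\cA_b$ and $E_q$. Since $\cN^3$ and $\cN^4$ are very ample, $E_q$ is locally cut out by the ratio of an element of height $3$ and one of height $4$. So $\bar X_b$ is smooth along $E_q$, with normal bundle $\cN$.

The homomorphism $\iota_s$ maps the formal analytic surface $\bC^*\times\operatorname{Spf}\bC[[\zeta^{-1}]]$ to the formal neighborhood of $E_q$. This map induces the covering $\bC^*\to E_q$ and an isomorphism on normal bundles. We record the consequence.

\begin{cor}\label{cor:formal}
The homomorphism $\iota_s$ identifies $\cR$ with the ring of formal functions, with poles along the curve, on the covering of the formal neighborhood of $E_q$ given by $\bC^*\to E_q$. The deck group is generated by $\Xi_s$. The Poisson structure is dual to $\pm\frac{\mathrm d\zeta}{\zeta}\wedge\frac{\mathrm dx}{x}$.
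\end{cor}

\subsection{Asymptotics of theta functions}
Define $\Phi_i$ by $\Phi_i^*z^\xi=K_i(z^{G_i\xi})$. It identifies the open subset $\{Z'\ne0\}$ of \eqref{eq:chart} with the torus with coordinates $(x,\zeta)$. On this torus put $k=-\log|x|$, and call $k^{-1}\log|\zeta|$ the \emph{slope} of a point.

Fix a small $\eta_0>0$ with $2\eta_0C_0\le c_0/4$, such that the closed $\eta_0$-neighborhood $J_i$ of $I_i$ lies in $(\mu_{i-1},\mu_{i+1})$. Let
\[W_i=\Phi_i^{-1}\{k\ge1,\ \text{slope}\in J_i\}\subset U_b .\]
On $W_i$ we regard $k$, $\psi$ and $\vartheta_p$ as functions by means of $\Phi_i$. There $\psi=\frac d{2\epsilon}k^2+O(k)$.

\begin{lem}\label{lem:cover}
The sets $W_1,\dots,W_n$ cover the complement of a compact subset of $U_b$.
\end{lem}
\begin{proof}
Consider a sequence converging to a point of $D$. If this point is in the interior of $D_{v_i}$, then $y^{v_i}$ converges in $\bC^*$ and $Z'\to\infty$. So the slope under $\Phi_i$ tends to $\mu_i$.

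Otherwise the point lies on the part of $D$ between the interiors of $D_{v_{i-1}}$ and $D_{v_i}$, for some $i$. Then $f_i\to1$ and $f'_{i-1}\to1$. By \eqref{eq:K}, both $\Phi_{i-1}$ and $\Phi_i$ agree with the monomial map $G_i$ up to factors tending to $1$. The slopes accumulate in $[\mu_{i-1},\mu_i]\subset I_{i-1}\cup I_i$.
\end{proof}

\begin{prop}\label{prop:asym}
On $W_i$ we have $\theta_p=\vartheta_p+o(e^{l\psi})$, uniformly as $k\to\infty$, where $l=h(p)$.
\end{prop}
\begin{proof}
\emph{The polar terms.} In the coordinates $\Phi_i$, the series \eqref{eq:polar} is $\sum n_\xi z^\xi$, with developed exponents. Given a point of $W_i$, choose $u_0$ on the $i$-th edge with $s(u_0)$ within $2\eta_0$ of the slope of the point. By Lemma \ref{lem:plane}, finitely many general points $u_0$ suffice.

The discs of size zero give the $i$-polar terms of $\vartheta_p$. The remaining terms of $\vartheta_p$ have $e\le C$ in \eqref{eq:dec}, so their sum is $O(e^{Ck})$. This is negligible.

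Put $k'=-\log|z^{\bw'}|=k+O(1)$. We have
\[\psi=\log|z^{\bv'}|+\tfrac d{2\epsilon}k'^2,\qquad \bigl|\log|z^{\bv'}|\bigr|\le2\eta_0k+C .\]
For a disc of size $L\ge1$ and for large $k$, Proposition \ref{prop:ineq} gives
\begin{align*}
\log|z^\xi|&=\rho\log|z^{\bv'}|+ek'-\epsilon N+O(L)\\
&\le l\log|z^{\bv'}|+k'\sqrt{2dlN}-\epsilon N-\tfrac12c_0Lk\\
&=l\psi-\epsilon\Bigl(\sqrt N-\tfrac{k'}\epsilon\sqrt{dl/2}\Bigr)^2-\tfrac12c_0Lk .
\end{align*}
We sum using Corollary \ref{cor:bounds}. Fix a large constant $C_2$. The discs with $|\nu|\le C_2k^2$ contribute at most
\[e^{l\psi}\sum_{L\ge1}k^{CL}e^{-c_0Lk/2}=o(e^{l\psi}).\]
If $|\nu|>C_2k^2$, the square above is at least $c|\nu|$, while the total multiplicity is $e^{o(|\nu|)}$. These discs also contribute $o(e^{l\psi})$.

\emph{The other terms.} Suppose $m\wedge v_i\le0$. Then $y^m=K_i(y^m)f_i^{\,v_i\wedge m}$ involves a non-negative power of $f_i$, and $|f_i|\le C\max(1,|y^{v_i}|)^{r_i}$. Hence
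\[\log|y^m|\le m\wedge u+C|m|,\]
where $u\in\sigma_i\cup\sigma_{i+1}$ has height $k$ and its development has the slope of our point. Since $J_i\subset(\mu_{i-1},\mu_{i+1})$, we have $u=av_i+u'$ with $a\ge ck$ and $u'\in\R_{\ge0}v_{i\pm1}$. Then $m\wedge u\le m\wedge u'$ and $h(u')\le(1-c)k$. By Proposition \ref{prop:conv}(3), these terms sum to $O(e^{l\psi-ck^2})$.
\end{proof}

\subsection{The map to the mirror}
\begin{thm}\label{thm:iso}
The surface $\Spec\cA_b$ has at worst du Val singularities, and $\Theta$ is its minimal resolution. The minimal resolution $(X_b,E_q)$ of $(\bar X_b,E_q)$ is a weak del Pezzo pair of degree $d$. The class $\pm\gamma_b$ corresponds to the tube over the unit circle.
\end{thm}
\begin{proof}
Lemma \ref{lem:cover} and Proposition \ref{prop:asym} for $l=3$ show that $\Theta$ is proper. We show that it has degree one.

Give $S=(\bC^*)^2/T$ a metric invariant under the scaling of $\zeta$. The $\vartheta_p$ of heights $3$ and $4$ embed $S$ in an affine space, equivariantly for scaling. Take a sequence $y_a\in W_1$ of slope $\mu_1$ with $k\to\infty$, and suppose that $\Theta(y'_a)=\Theta(y_a)$. After passing to a subsequence, all $y_a'$ lie in one $W_i$. By Proposition \ref{prop:asym}, the distance in $S$ between $\Phi_i(y'_a)$ and $\Phi_1(y_a)$ tends to zero.

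So there are integers $j_a$ such that the values of $(k,\psi)$ at $T^{j_a}\Phi_i(y_a')$ and at $\Phi_1(y_a)$ differ by $o(1)$. By \eqref{eq:max}, the slope of $T^{j_a}\Phi_i(y_a')$ tends to $\mu_1$. This point and $\Phi_i(y'_a)$ have bounded slopes and the same value of $\psi$. Their values of $k$ therefore differ by a bounded amount, so $j_a$ is bounded. As $T$ shifts slopes by $d+o(1)$, and $J_i$ contains no $\mu_{i'}$ with $i'\ne i$, we get $i=1$ and $j_a=0$ for large $a$.

A ball of small fixed radius about $\Phi_1(y_a)$ lies in $\Phi_1(W_1)$, and eventually contains $\Phi_1(y'_a)$. After rescaling $\zeta$, the theta functions of heights $3$ and $4$ converge uniformly on these balls to the classical embedding. By the Cauchy estimates, they embed the balls of half the radius for large $a$. Thus $y_a'=y_a$, and the fiber of $\Theta$ through $y_a$ is a single reduced point for large $a$.

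It follows that $\Theta$ is a proper bimeromorphic map onto a normal surface. Since $U_b$ has trivial canonical bundle, the exceptional curves are $(-2)$-curves. This proves the first claim. The map $\Theta$ is Poisson, so by Corollary \ref{cor:formal} the volume form of $U_b$ has a simple pole along $E_q$. Hence $-K_{X_b}=E_q$ is nef, with square $\deg\cN=d$.

Finally, $\gamma_b$ is represented by a compact torus of slope $\mu_1$ and large $k$ in the chart $\Phi_1$. By Proposition \ref{prop:asym}, its image is homotopic to the tube over a circle on which $|x|$ is constant.
\end{proof}

\section{Canonicity and Proofs of the Main Theorems}\label{sec:canon}

It remains to show that the theta functions do not depend on how a pair is presented as a mirror fiber. We do so by recovering $\fD^{\mathrm{can}}$ from the formal neighborhood of the elliptic curve.

\begin{prop}\label{prop:canon}
An isomorphism $(X_b,E_q)\simeq(X_{b'},E_{q'})$ that takes $\gamma_b$ to $\pm\gamma_{b'}$ identifies the two sets of lines $\{\bC\theta_p\}$.
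\end{prop}
\begin{proof}
The isomorphism lifts to the coverings in Corollary \ref{cor:formal}. For irrational $s$ and $s'$, it therefore gives a filtered automorphism $\chi$ of $\cR$ that intertwines $\iota'_{s'}$ with $\iota_s$ and conjugates $\Xi'_{s'}$ to $\Xi_s^{\pm1}$. It preserves the bracket up to a scalar, because the volume form is unique up to a scalar.

The leading part of $\chi$ is independent of $s$ and $s'$. It has the form
\[x\mapsto\alpha x^{\pm1},\qquad \zeta\mapsto x^je^{f(x)}\zeta ,\]
with $f$ holomorphic on $\bC^*$. It conjugates $T'$ to $T^{\pm1}$, so $f(q^{-1}x)-f(x)$ is constant. Hence $f$ is constant.

Transport the primed diagram and its broken lines by this monomial substitution. This relabels and rescales its theta functions. It preserves the form of the data, provided that we replace $T'$ by its inverse when $x$ is inverted. We may thus assume that $T'=T$, that $s'=s$, and that the leading part of $\chi$ is the identity. Then
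\begin{equation}\label{eq:conj}
\phi_s=(T^{-1}\chi T)\,\phi_s'\,\chi^{-1}.
\end{equation}

The vector field $\log\chi$ preserves the volume form and has strictly negative degrees in $\zeta$. It is therefore Hamiltonian. Suppose that it is nonzero, and let $\mathcal H=\zeta^{-l}\sum a_jx^j$, with $l\ge1$, be the leading term of its Hamiltonian. By \eqref{eq:conj}, the Hamiltonians of $\phi_s$ and $\phi'_s$ differ in degree $-l$ by $\pm(T^{-1}\mathcal H-\mathcal H)$.

Both of these Hamiltonians involve only slopes in $(s,s+d)$. So the exponents of $x$ in $\mathcal H-T\mathcal H$ lie among $dl$ consecutive integers. By \eqref{eq:T},
\[a_{j+dl}=\beta^{-l}q^{-j}a_j\]
for all $j$, with at most one exception in each residue class modulo $dl$. On either side of the exception, a nonzero solution of this recursion grows like $|q|^{-j^2/(2dl)}$, up to exponential factors. This is impossible for the Laurent coefficients of a holomorphic function. So $\mathcal H=0$, a contradiction.

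Thus $\chi=1$ and $\phi_s=\phi'_s$. The factorization of $\phi_s$ in order of slope is unique, so the two periodic diagrams coincide. They have the same broken lines, and hence the same $\theta_p^s$. Since $\iota_s$ is injective, the theta functions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Theorem \ref{thm:ghk} and the remarks after it, we may work with $Y_b$ for $b=b(t)$. Convergence for $|q|<1$ is Proposition \ref{prop:infinity}. If $h(p)=1$, only straight lines of $\fD^{\mathrm{can}}$ contribute to $\alpha(p,p,2p)$, and
\[\alpha(p,p,2p)=\sum_{j\in\Z}z^{T^j\xi_p+T^{-j}\xi_p-2\xi_p}=\sum_{j\in\Z}q^{dj^2}.\]
This diverges for $|q|\ge1$, which proves (1). Part (2) follows from Proposition \ref{prop:conv} and Theorem \ref{thm:iso}.

By Theorem \ref{thm:iso}, $U_b$ and $X_b\setminus E_q$ are biholomorphic, compatibly with the normalized volume forms. Both $E_q^\perp$ and $D^\perp/\Z F$ are the quotient of $H_2(U_b,\Z)$ by the radical of the intersection form. Both period points are computed by the integrals in Section \ref{sec:periods}. This proves (3).

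For (4), write $E=\bC^*/q^\Z$ with $|q|<1$, so that $\gamma$ is the unit circle. Choose the polygon with $d=E^2$. If $d=8$, choose it so that $\pi_1(U_b)\simeq\pi_1(X\setminus E)$. By (3), $E^\perp\simeq D^\perp/\Z F$. Since $F$ is primitive, the period point of $(X,E)$ lifts to a homomorphism $D^\perp\to\bC^*$ sending $F$ to $q$. Extend it to $t\in T_Y$. By (3) and Lemma \ref{lem:torelli}, there is an isomorphism $(X,E)\simeq(X_t,E_t)$ that preserves the class of the unit circle up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
For maximal boundary this is \cite[Theorems 1.1 and 1.9]{LZ}. Suppose that $E$ is smooth. A birational map of smooth surfaces contracts only rational curves, so $V$ determines $(X,E)$. As $V$ contains no complete curves, Theorem \ref{thm:family}(4) gives an algebraic isomorphism $V\simeq\Spec\cA_t$ compatible with $\pm\gamma$. This yields \eqref{eq:basis} and the structure constants. The filtration by height is the filtration by order of pole. By Proposition \ref{prop:canon}, the summands depend only on $V$ and $\pm\gamma$.

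Conversely, the leading term $\vartheta_p$ of a theta function of height $l$ is an eigenfunction for multiplication of $x$ by $dl$-th roots of unity. Its $dl$ zeros therefore form a coset of this subgroup of $E_q$. The union of these subgroups over all $l$ is dense in the unit circle. So the summands determine $\pm\gamma$.
\end{proof}

\begin{example}\label{ex:tetra}
Let $V=\{x_3^2=x_1^4+x_1x_2^3+1\}\subset\mathbb A^3$. It is the complement of a smooth anticanonical curve in a del Pezzo surface of degree two. The roots of $x_1^4+x_1x_2^3$ are permuted by a tetrahedral group $A_4\subset\mathrm{PGL}_2(\bC)$. Each element has a lift that fixes this quartic, and so acts on $V$.

The functions with at most a simple pole, modulo constants, form the space spanned by $x_1$ and $x_2$. Every orbit of $A_4$ on $\mathbb P^1$ has at least four points, so no pair of lines in this space is invariant. Hence no decomposition of $H^0(V,\cO_V)$ into lines that is compatible with the order of pole can depend on $V$ alone.
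\end{example}

\end{document}
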